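# Uniserial representations and Arf rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rings which occur as endomorphism rings of uniserial modules of finite length. They are the rings obtained from a division ring by finitely many steps of one kind: the passage from a local ring $E'$ to a local ring $E$ whose radical is $E'$, regarded as a bimodule through two homomorphisms $E\to E'$. For finite dimensional algebras over an algebraically closed field $K$, the rings which occur are precisely the truncations $R/x^nK[[x]]$ of the Arf subrings $R$ of $K[[x]]$. This solves a problem of Bongartz and Huisgen-Zimmermann. Arf rings with several branches describe, in the same way, the endomorphism algebras of modules with finitely many submodules. We also characterize the artin algebras of finite uniserial type, as asked by Auslander, Reiten and Smalø, without restriction on the base ring. Finally, we give a closed formula for the number of uniserial representations of a quiver over a finite field.

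## Introduction

The endomorphism ring of a uniserial module $U$ controls the place of $U$ in the varieties which parametrize such modules. Over an algebraically closed field, Bongartz and Huisgen-Zimmermann [6, Theorem A] showed that its dimension determines the fibre over $U$ of the representation map, and decides whether the uniserial variety is a geometric quotient. They also found that this ring is always commutative [6, Theorem A′]. Their paper closes with the problem of identifying the commutative local algebras which arise. Our main objective is to solve this problem, together with its analogue over arbitrary rings.

The proof in [6] yields one constraint: the endomorphism algebra embeds into a truncated polynomial ring. Other properties of endomorphism rings of uniserial modules are obtained in [1, Section 4] and [7, Section 6], and for length two in [4, Section 2]. To our knowledge, no characterization has been given. The embedding condition is not sufficient. For instance, $K[X,Y]/(X,Y)^3$ satisfies it and does not occur.

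Our starting point is that all non-invertible endomorphisms of $U$ factor through a single shorter uniserial module $U'$. This identifies the radical of $\operatorname{End}U$ with the whole of $\operatorname{End}U'$. The main step is a converse: every local ring whose radical has this form is the endomorphism ring of a uniserial module built from $U'$. The result is a characterization valid over all rings (Theorem A, Section 2).

When the top of $U$ has only scalar endomorphisms, the recursion becomes the one by which Arf [2] described the multiplicity sequence of a branch of a curve. The passage from $U$ to $U'$ corresponds to blowing up the branch. The endomorphism algebras are then exactly the truncated Arf rings (Theorem B). Over any ring, the positions in $U$ of the images of endomorphisms form an Arf semigroup, and all Arf semigroups occur (Corollary C).

A second objective concerns the artin algebras with only finitely many uniserial modules. Their characterization is Problem (2) in the list of Auslander, Reiten and Smalø [3, p. 411]. Huisgen-Zimmermann [9] treated split algebras over infinite fields. Over algebraically closed fields, Bongartz [5] gave an inductive criterion and proved that uniserial modules over such algebras are determined by their composition series. A geometric criterion followed in [6]. In Section 3 we settle the problem for all artin algebras (Theorem D). The induction through extensions of a uniserial module by a simple one comes from [5, 6], and we claim no priority for the algebraically closed case. In the same section we count the uniserial representations of any quiver over a finite field, by sorting endomorphisms according to their images (Theorem E).

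Section 4 gives a second approach to Arf rings, through the theorem of Zariski and Lipman on strictly closed rings [10]. It requires an algebraically closed field, but it covers all modules with finitely many submodules. That theorem is the only substantial outside result on which any of our proofs depends. Uniserial modules of infinite length are not treated.

## 1. Notation and tools

Rings have an identity, modules are left modules, and endomorphisms are written on the left. By a *uniserial* module we mean a nonzero module of finite length whose submodules form a chain. The letter $K$ denotes a field, arbitrary unless specified, and $J$ denotes the radical of the algebra $\Lambda$ under discussion.

Let $U$ be uniserial of length $n$. Write $U_i$ for its submodule of colength $i$, with $U_i=0$ for $i\ge n$. Over an artin algebra, $U_i=J^iU$. If $f$ is an endomorphism with $fU=U_a$ and $a\le n$, a comparison of lengths gives
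$$\ker f=U_{n-a},\qquad fU_i=U_{i+a}.$$
Thus every submodule is stable under all endomorphisms. The ring $\operatorname{End}U$ is local, and its radical is nilpotent and consists of the non-surjective maps.

We call $a\ge0$ a *shift* of $U$ if $U_a$ is the image of an endomorphism. The set $\Sigma(U)$ of shifts contains $0$ and all $a\ge n$. For $a\le n$, it contains $a$ exactly when $U/U_{n-a}\cong U_a$.

Given ring homomorphisms $\sigma,\tau:E\to E'$, let ${}_\sigma E'_\tau$ be the $E$-bimodule $E'$ with left action through $\sigma$ and right action through $\tau$.

**Definition.** A local ring $E$ is a *blow-down* of a local ring $E'$ if there are ring homomorphisms $\sigma,\tau:E\to E'$ and an isomorphism of $E$-bimodules $j:{}_\sigma E'_\tau\to\operatorname{rad}E$.

Explicitly, $j$ is an additive bijection with
$$e\,j(h)=j(\sigma(e)h),\qquad j(h)\,e=j(h\tau(e)).\tag{1}$$
Put $c=\sigma(j(1))$. Each of the products $j(h)j(1)$, $j(1)j(h)$ and $j(1)\,e\,j(1)$ can be evaluated in two ways by (1). The first, for $h=1$, shows that $\tau(j(1))=c$. Altogether we obtain
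$$\sigma(j(h))=hc,\qquad \tau(j(h))=ch,\qquad j(h)j(h')=j(hch'),\qquad \tau(e)c=c\,\sigma(e).\tag{2}$$
So $\operatorname{rad}E$ is $E'$ with the product $hch'$, customarily called a homotope of $E'$. The element $c$ lies in $\operatorname{rad}E'$, since otherwise $j(c^{-1})$ would be a nonzero idempotent in $\operatorname{rad}E$.

Next we recall the rings introduced in [2]. Let $\operatorname{ord}$ denote the order of a power series. An *Arf ring* in $K[[x]]$ is a $K$-subalgebra $R$ which contains $x^nK[[x]]$ for some $n$ and satisfies
$$gh/f\in R\quad\text{for all } f,g,h\in R \text{ with } f\neq0,\ \operatorname{ord}f\le\operatorname{ord}g,\ \operatorname{ord}f\le\operatorname{ord}h.$$
The condition is automatic when $\operatorname{ord}f=0$, because $f^{-1}$ is then congruent modulo $x^n$ to a polynomial in $f$. The rings $K+x^nK[[x]]$ are Arf.

Likewise, an *Arf semigroup* is a cofinite subset $\Sigma$ of the nonnegative integers which contains $0$, and contains $s+s'-r$ whenever $r,s,s'\in\Sigma$ and $r\le s,s'$.

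The following recursion is due to Arf. We include the short proof.

**Lemma 1.** (a) *If $R'$ is an Arf ring and $y\in R'$ is nonzero of positive order, then $K+yR'$ is an Arf ring.*

(b) *Let $R$ be an Arf ring with maximal ideal $\mathfrak n$, and let $y\in\mathfrak n$ have least order. Then $R'=y^{-1}\mathfrak n$ is an Arf ring containing $R$, and $R=K+yR'$.*

*Proof.* In (a), the set $K+yR'$ is a ring because $y\in R'$. The Arf condition follows from $(yg)(yh)/(yf)=y(gh/f)$.

In (b), for $f,g,h\in\mathfrak n$ as in the definition we have $gh/f\in\mathfrak n$ and
$$(g/y)(h/y)/(f/y)=(gh/f)/y.$$
The case $f=y$ shows that $R'$ is a ring, and the general case shows that it is Arf. It contains $R$ because $yR\subseteq\mathfrak n$. $\square$

## 2. Recognition of the endomorphism rings

**Theorem A.** *A ring $E$ is the endomorphism ring of a uniserial module over some ring if and only if there are local rings*
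$$E=E_0,\ E_1,\ \dots,\ E_t\qquad(t\ge0)$$
*such that $E_t$ is a division ring and each $E_{i-1}$ is a blow-down of $E_i$.*

*Moreover, let $Z$ be a commutative artinian ring. The endomorphism algebras of uniserial modules over artin $Z$-algebras are exactly the artin $Z$-algebras which admit such a sequence consisting of $Z$-algebras, with all $\sigma,\tau$ being $Z$-algebra homomorphisms.*

Over a field the answer can be made explicit. The hypothesis in part (1) below always holds when $K$ is algebraically closed, or when $\Lambda$ is a path algebra modulo admissible relations.

**Theorem B.** (1) *Let $U$ be a uniserial module of length $n$ over a finite dimensional $K$-algebra $\Lambda$, with $\operatorname{End}_\Lambda(U/JU)=K$. Then there are an Arf ring $R\supseteq x^nK[[x]]$ and an isomorphism*
$$R/x^nK[[x]]\ \cong\ \operatorname{End}_\Lambda U$$
*under which a power series of order $a$ corresponds to an endomorphism with image $J^aU$.*

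(2) *Conversely, let $R\supseteq x^nK[[x]]$ be an Arf ring, with $n\ge 1$. Put $U=K[[x]]/(x^n)$, and let $\Lambda(R,n)$ be the algebra of those $R$-linear endomorphisms of $U$ which preserve every $x^iU$. Then $U$ is a uniserial $\Lambda(R,n)$-module of length $n$, and its endomorphism algebra is $R/x^nK[[x]]$.*

As an algebra of triangular matrices, $\Lambda(R,n)$ is split and basic. So Theorem B answers the question of [6] within the class of algebras considered there. We record some consequences before turning to the proofs.

**Corollary C.** (1) *For a uniserial module $U$ over any ring, $\Sigma(U)$ is an Arf semigroup. Every Arf semigroup containing all integers $\ge n$ arises from a uniserial module of length $n$ over a finite dimensional $K$-algebra.*

(2) *In the situation of Theorem B(1), the algebra $E=\operatorname{End}_\Lambda U$ is commutative, and its dimension is the number of shifts below $n$. If $\mathfrak m=\operatorname{rad}E$ is nonzero, then*
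$$\dim\operatorname{soc}E\ =\ \dim\mathfrak m/\mathfrak m^2\ \ge\ \dim\mathfrak m^2/\mathfrak m^3\ \ge\ \cdots.$$
*In particular, $E$ is self-injective only if it is a truncated polynomial ring in one variable.*

The commutativity extends [6, Theorem A′(1)] to split algebras over all fields. The last assertion should be compared with the symmetry criterion in [1, Theorem 4.3].

The proof of Theorem A rests on two lemmas, of which the second reverses the first.

**Lemma 2.** *Let $U$ be uniserial, and suppose that $E=\operatorname{End}U$ is not a division ring. Choose $f\in\operatorname{rad}E$ with the largest image, say $U'=fU=U_a$. Then $E$ is a blow-down of $E'=\operatorname{End}U'$, with $c=f|_{U'}$. Moreover, $cU'=U'_a$ and $j(h)U=hU'$ for all $h\in E'$.*

*Proof.* Write $f=\iota\pi$, where $\pi:U\to U'$ is surjective and $\iota:U'\to U$ is the inclusion. Every $e\in E$ preserves $U'$ and $\ker\pi$. Hence the equations
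$$e\iota=\iota\,\sigma(e),\qquad \pi e=\tau(e)\,\pi$$
define ring homomorphisms $\sigma,\tau:E\to E'$. The map $j(h)=\iota h\pi$ is injective, takes values in $\operatorname{rad}E$, and satisfies (1).

Let $g\in\operatorname{rad}E$. Then $gU\subseteq fU$ by the choice of $f$, and therefore $\ker g\supseteq\ker f$ by comparison of lengths. So $g=\iota h\pi$ for some $h\in E'$, and $j$ is surjective. Finally, $j(1)=f$ and $fU_a=U_{2a}=U'_a$. $\square$

**Lemma 3.** *Let $U'$ be a uniserial module over a ring $\Lambda'$, and let $E$ be any blow-down of $E'=\operatorname{End}_{\Lambda'}U'$. Then there are a ring $\Lambda$ and a uniserial $\Lambda$-module $U$ with $\operatorname{End}_\Lambda U\cong E$.*

*Proof.* Let $\sigma,\tau,j,c$ be as in Section 1, and put $\mathfrak m=\operatorname{rad}E$ and $D=E/\mathfrak m$. We first construct $U$ as an $E$-module, and then the ring $\Lambda$.

*Step 1. The $E$-module $U$.* The group $U'$ carries two $E$-module structures, ${}_\sigma U'$ and ${}_\tau U'$. By (2), the map $c:{}_\sigma U'\to{}_\tau U'$ is $E$-linear. Put
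$$N=\ker c,\qquad C=U'/cU'.$$
Both are nonzero, as $c$ is nilpotent. Both are vector spaces over $D$, since $\sigma(j(h))=hc$ kills $N$ and $\tau(j(h))=ch$ maps $U'$ into $cU'$.

Choose elements $u_b\in U'$, for $b\in\mathcal B$, whose classes form a $D$-basis of $C$. Let $F$ be the free $E$-module on $\mathcal B$. By (1), the map
$$\rho:\mathfrak mF\to{}_\sigma U',\qquad \sum j(h_b)\,b\ \mapsto\ \sum h_bu_b$$
is $E$-linear. Form the pushout
$$U=({}_\sigma U'\oplus F)\big/\{(\rho(z),-z)\mid z\in\mathfrak mF\}.$$
The canonical map $\iota:{}_\sigma U'\to U$ is injective, with cokernel $F/\mathfrak mF$. Since $\tau(j(h))=ch$, there is a well-defined $E$-linear map
$$\pi:U\to{}_\tau U',\qquad \Big(u,\sum e_bb\Big)\ \mapsto\ cu+\sum\tau(e_b)u_b.$$
It satisfies $\pi\iota=c$ and induces an isomorphism $U/\iota U'\to C$. It follows that $\pi$ is surjective, and that
$$\pi^{-1}(cU')=\iota U',\qquad\ker\pi=\iota N.\tag{3}$$
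Furthermore,
$$j(h)\text{ acts on }U\text{ as }\iota h\pi.\tag{4}$$
Indeed, $j(h)\iota u=\iota(hcu)=\iota h\pi(\iota u)$ for $u\in U'$. For $e\in E$ and $b\in\mathcal B$ we have, in $U$,
$$j(h)\,eb=j(h\tau(e))\,b=\iota(h\tau(e)u_b)=\iota h\pi(eb).$$
The annihilator of $U$ in $E$ is a proper ideal, so it lies in $\mathfrak m$. By (4) it is zero.

*Step 2. The ring $\Lambda$.* Define
$$\Lambda=\{(\lambda,\mu)\in\Lambda'\times\operatorname{End}_EU\ \mid\ \mu\iota=\iota\lambda,\ \ \pi\mu=\lambda\pi\}.$$
This ring acts on $U'$ through the first component and on $U$ through the second. The maps $\iota$ and $\pi$ are $\Lambda$-linear, and $E\subseteq\operatorname{End}_\Lambda U$.

We claim that the projection $\Lambda\to\Lambda'$ is surjective. Given $\lambda\in\Lambda'$, choose $v_b\in U$ with $\pi v_b=\lambda u_b$, and set
$$\mu\Big(u,\sum e_bb\Big)=\iota\lambda u+\sum e_bv_b.$$
This map is $E$-linear, because $\lambda$ commutes with $E'$. It is well defined on $U$, because (4) gives
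$$j(h)v_b=\iota h\lambda u_b=\iota\lambda\rho(j(h)b).$$
The equations $\mu\iota=\iota\lambda$ and $\pi\mu=\lambda\pi$ hold by construction. This proves the claim. In particular, $U'$ has the same submodules and the same endomorphisms over $\Lambda$ as over $\Lambda'$.

Let $\bar\pi:U\to C$ be the map induced by $\pi$. For every $\theta\in\operatorname{Hom}_D(C,N)$ we have
$$(0,\iota\theta\bar\pi)\in\Lambda.\tag{5}$$

*Step 3. The module $U$ is uniserial.* Let $X$ be a $\Lambda$-submodule which is not contained in $\iota U'$. Then $\bar\pi X\neq0$, and applying the elements (5) shows that $X\supseteq\iota N=\ker\pi$. The submodule $\pi X$ of $U'$ is not contained in $cU'$, so it contains $cU'$. By (3), $X\supseteq\iota U'$.

Thus every submodule of $U$ is comparable with $\iota U'$. Since $\iota U'$ and $U/\iota U'\cong C$ are uniserial, so is $U$.

*Step 4. The endomorphisms of $U$.* Let $\varphi\in\operatorname{End}_\Lambda U$. It preserves all submodules, so it induces additive maps $\varphi_C$ on $C\cong U/\iota U'$ and $\varphi_N$ on $N\cong\iota N$. Commutation with the elements (5) says that
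$$\varphi_N\theta=\theta\varphi_C\qquad\text{for all }\theta\in\operatorname{Hom}_D(C,N).$$

Fix $0\ne z\in C$. Every $\theta$ which kills $z$ kills $\varphi_Cz$, and hence $\varphi_Cz=dz$ for some $d\in D$. As $\theta z$ ranges over all of $N$, the map $\varphi_N$ is multiplication by $d$. Then $\theta(\varphi_Cz'-dz')=0$ for all $\theta$ and all $z'\in C$. So $\varphi_C$ is multiplication by $d$ as well.

After subtracting a lift of $d$ to $E$, we may assume that $\varphi U\subseteq\iota U'$ and $\varphi(\ker\pi)=0$. Then $\varphi=\iota h\pi$ with $h\in\operatorname{End}_\Lambda U'=E'$. By (4), $\varphi=j(h)\in E$. $\square$

*Proof of Theorem A.* Necessity follows from Lemma 2 by induction on the length. For sufficiency, a division ring $D$ is the endomorphism ring of the simple module $D$ over the ring of right multiplications. Apply Lemma 3 repeatedly.

Now consider $Z$-algebras. The maps in Lemma 2 are $Z$-linear. Conversely, if $\sigma$ is $Z$-linear, then so is $j$, by (1). Hence all $E_i$ are finitely generated over $Z$ when $E$ is.

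Suppose in Lemma 3 that $E$ and $\Lambda'$ are artin $Z$-algebras. Then $\mathcal B$ is finite and $U$ is finitely generated over $Z$. The ring $\Lambda$ is a $Z$-subalgebra of $\Lambda'\times\operatorname{End}_ZU$, and hence an artin $Z$-algebra. $\square$

*Proof of Theorem B.* Part (1). Put $E=\operatorname{End}_\Lambda U$. Since $E/\operatorname{rad}E$ embeds into $\operatorname{End}_\Lambda(U/JU)$, we have $E=K\oplus\operatorname{rad}E$. We use induction on $n$. If $E=K$, take $R=K+x^nK[[x]]$.

Otherwise apply Lemma 2. The module $U'$ has length $n-a<n$, and it has the same top as $U$, being a quotient of $U$. So there are an Arf ring $R'$ and an epimorphism $\psi':R'\to E'$ with kernel $x^{n-a}K[[x]]$, such that $\psi'(r)U'=J^{\operatorname{ord}r}U'$.

There is $y\in R'$ of order $a$ with $\psi'(y)=c$. Indeed, $cU'=J^aU'$. If $c\ne0$, every preimage of $c$ has order $a$. If $c=0$, then $a\ge n-a$, and we take $y=x^a$.

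By Lemma 1, $R=K+yR'$ is an Arf ring. Define
$$\psi:R\to E,\qquad \psi(\kappa+yr)=\kappa+j(\psi'(r)).$$
This map is multiplicative, because $(yr)(ys)=y(rys)$ and $j(h)j(h')=j(hch')$. It is surjective, with kernel $yx^{n-a}K[[x]]=x^nK[[x]]$. Finally,
$$\psi(yr)U=\psi'(r)U'=J^{a+\operatorname{ord}r}U.$$

Part (2). The algebra $\Lambda=\Lambda(R,n)$ contains multiplication by $x$. Hence the submodules of $U$ are exactly the $x^iU$, and every endomorphism of $U$ is multiplication by some $b\in K[[x]]$. The elements of $R$ commute with $\Lambda$. We show by induction on $n$ that every $b$ commuting with $\Lambda$ lies in $R$.

If $R=K+x^nK[[x]]$, then $\Lambda$ is the full algebra of triangular matrices, whose centralizer is $K$.

Otherwise choose $y$ and $R'$ as in Lemma 1(b), so that $a=\operatorname{ord}y<n$ and $R'\supseteq x^{n-a}K[[x]]$. Put $U'=K[[x]]/(x^{n-a})$ and $\Lambda'=\Lambda(R',n-a)$. Let $\pi:U\to U'$ be the projection, and let $\iota:U'\to U$ be the injection given by multiplication with $y$. For $r\in K[[x]]$, the element $yr$ acts on $U$ as $\iota r\pi$.

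The elements $x^iy^s$ with $0\le i<a$ and $i+as<n$ have the orders $0,\dots,n-1$, so they form a basis of $U$. Given $\lambda\in\Lambda'$, choose elements $v_i\in x^iU$ with $\pi v_i=\lambda(x^i)$ for $0\le i<a$, and define
$$\mu(x^iy^s)=y^sv_i.\tag{6}$$
The map $\mu$ preserves every $x^iU$. It commutes with $y$, since $y^sv_i=0$ for $i+as\ge n$. As $y\in R'$, we have $\pi\mu=\lambda\pi$. Consequently
$$\mu\iota\pi=\mu y=y\mu=\iota\lambda\pi,$$
and so $\mu\iota=\iota\lambda$. Thus $\mu$ commutes with $\iota r\pi$ for all $r\in R'$, which means that $\mu\in\Lambda$.

Now let $b$ commute with $\Lambda$. We may assume that its constant term is zero. Suppose that $m=\operatorname{ord}b<a$. Apply (6) with $\lambda=0$, $v_m=x^{n-1}$, and $v_i=0$ for $i\ne m$. Then $\mu(b)$ is a nonzero multiple of $x^{n-1}$, whereas $b\,\mu(1)=0$. This is a contradiction.

Hence $b=yb'$ with $b'\in K[[x]]$. For any $\lambda\in\Lambda'$ and $\mu$ as in (6), we get
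$$\iota\lambda b'\pi=\mu b=b\mu=\iota b'\lambda\pi.$$
So $b'$ commutes with $\Lambda'$. By induction $b'\in R'$, and therefore $b\in R$. $\square$

*Proof of Corollary C.* (1) If $\operatorname{End}U$ is a division ring, then $\Sigma(U)=\{0,n,n+1,\dots\}$, which is Arf. Otherwise Lemma 2 gives
$$\Sigma(U)=\{0\}\cup(a+\Sigma(U')),\qquad a\in\Sigma(U').$$
If $\Sigma(U')$ is Arf, so is this set. For $r>0$ the defining condition follows by translation. For $r=0$ it follows because $\Sigma(U')$ is closed under addition and contains $a$.

Conversely, let $\Sigma$ be an Arf semigroup containing all integers $\ge n$. We claim that the power series supported on $\Sigma$ form an Arf ring. This is clear if $\Sigma=\{0,n,n+1,\dots\}$. Otherwise its least positive element $a$ is smaller than $n$. The set $(\Sigma\setminus\{0\})-a$ is then an Arf semigroup containing $a$ and all integers $\ge n-a$. The claim follows by induction on $n$ from Lemma 1(a), with $y=x^a$. Now apply Theorem B(2).

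(2) The first sentence follows from Theorem B(1). In Lemma 2 the algebra $E'$ is commutative too. Hence the identities (2) give
$$\mathfrak m^i=j(c^{i-1}E'),\qquad\operatorname{soc}E=j(\{h\in E'\mid ch=0\}).$$
The kernel and cokernel of multiplication by $c$ on $E'$ have equal dimension. Moreover, $c$ maps $c^{i-1}E'/c^iE'$ onto $c^iE'/c^{i+1}E'$. This proves the displayed relations. If $E$ is self-injective, its socle is one-dimensional, and so $\mathfrak m$ is principal. $\square$

**Remarks.**

**1.** The algebras of Theorem B can be described without power series. They form the smallest class which contains $K$ and is closed under the following operation: take a member $E'$ and an element $c\in\operatorname{rad}E'$, replace the product of $E'$ by $(h,h')\mapsto hch'$, and adjoin an identity. One inclusion follows from Lemma 2. For the other, lift $c$ to a nonzero power series $y$ and use Lemma 1(a).

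**2.** A shift $a<n$ of $U$ is, in particular, a period of its sequence of composition factors. Corollary C(1) is thus a counterpart for modules of the forward propagation rule of Guibas and Odlyzko [8] for the periods of a word.

**3.** The subalgebra of $K[x]/(x^9)$ generated by $x^3$ and $x^4$ is isomorphic to $K[X,Y]/(X,Y)^3$. It has $\dim\mathfrak m/\mathfrak m^2=2$ and $\dim\mathfrak m^2=3$. By Corollary C(2), it is not among the algebras of Theorem B.

**4.** Some hypothesis on the top of $U$ is needed for commutativity. Let $E=\mathbb C\oplus\mathbb C\varepsilon$, with $\varepsilon^2=0$ and $\varepsilon z=\bar z\varepsilon$. This is a blow-down of $\mathbb C$, with $\sigma$ and $\tau$ the two $\mathbb R$-algebra maps to $\mathbb C$. By Theorem A, it is the endomorphism ring of a uniserial module over a finite dimensional real algebra.

## 3. Finite uniserial type and enumeration

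### (I) Artin algebras of finite uniserial type

An artin algebra has *finite uniserial type* if it has only finitely many uniserial modules up to isomorphism. The question concerns each block separately, so let $\Lambda$ be connected. Its centre is then local, with residue field $k$, say. If $k$ is finite, then $\Lambda$ is a finite ring and has finite uniserial type. The remaining case is as follows.

**Theorem D.** *Let $\Lambda$ be a connected artin algebra whose centre has infinite residue field. Let $\ell$ be the length of $\Lambda$ as a bimodule over itself. The following are equivalent.*

(1) *$\Lambda$ has finite uniserial type.*

(2) *There are at most $\ell$ isomorphism classes of uniserial $\Lambda$-modules.*

(3) *Each uniserial module is determined by its sequence of composition factors.*

(4) *For every non-simple uniserial module $U$, the class $\eta$ of the sequence $0\to JU\to U\to S\to0$ satisfies*
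$$\operatorname{Ext}^1_\Lambda(S,JU)=\operatorname{End}_\Lambda(JU)\,\eta+\eta\,\operatorname{End}_\Lambda(S).$$

The bound in (2) is attained by the full algebras of triangular matrices over a field.

For the proof, fix a uniserial module $V$ and a simple module $S$, and put
$$A=\operatorname{End}_\Lambda V,\qquad D=\operatorname{End}_\Lambda S,\qquad X=\operatorname{Ext}^1_\Lambda(S,V).$$
The radical of the centre of $\Lambda$ kills $S$. Therefore $D$ and the $A$-$D$-bimodule $X$ are finite dimensional over $k$, even if $\Lambda$ contains no field. Dimensions below are taken over $k$.

Let $X_0$ be the kernel of the map $X\to\operatorname{Ext}^1_\Lambda(S,V/JV)$. It is a sub-bimodule containing $(\operatorname{rad}A)X$. The middle term $U_\eta$ of $\eta\in X$ is uniserial exactly when $\eta\notin X_0$, and in that case $JU_\eta=V$. Hence, for $\eta,\zeta\notin X_0$, we have $U_\eta\cong U_\zeta$ if and only if $\zeta\in A^\times\eta D^\times$.

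**Lemma 4.** *Assume that $X\ne X_0$.*

(a) *If $X=A\eta+\eta D$ for one $\eta\notin X_0$, then this holds for all $\eta\notin X_0$, and the corresponding modules $U_\eta$ are all isomorphic.*

(b) *If it holds for no such $\eta$, and $k$ is infinite, then the uniserial modules $U_\eta$ fall into infinitely many isomorphism classes.*

*Proof.* (a) Since $\eta\in A\eta\cap\eta D$, we have $\dim X<\dim A\eta+\dim D$. Let $\zeta\notin X_0$. As $\dim\zeta D=\dim D$, there are $a\in A$ and $d\in D$ with $a\eta=\zeta d\ne0$. This element lies outside $X_0$, so $a$ is a unit. Thus $\zeta=a\eta d^{-1}$, and
$$A\zeta+\zeta D=a(A\eta+\eta D)d^{-1}=X.$$

(b) Fix $\eta\notin X_0$. Put $Y=A\eta$ and $D_0=\{d\in D\mid\eta d\in Y\}$. Then $D_0$ is a $k$-subalgebra of $D$, and hence a division algebra. We have $YD_0=Y$ and $Y\cap\eta D=\eta D_0$. Therefore
$$r:=\dim Y+\dim D-\dim D_0=\dim(A\eta+\eta D)<\dim X.$$

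Choose a basis of $D$ as a left $D_0$-space, and let $H_s$ be the set of elements whose $s$-th coordinate is $1$. Every nonzero $d\in D$ can be written as $d_0h$ with $d_0\in D_0$ and $h$ in some $H_s$. Then $yd=(yd_0)h$ for all $y\in Y$. So $A^\times\eta D^\times$ is covered by the images of the finitely many polynomial maps
$$k^r\cong Y\times H_s\to X,\qquad(y,h)\mapsto yh.$$

Since $r<\dim X$, the coordinate functions of each of these maps are algebraically dependent. Hence a nonzero polynomial on $X$ vanishes on $A^\times\eta D^\times$. The same holds for the proper subspace $X_0$. If there were only finitely many isomorphism classes, a nonzero polynomial would vanish on all of $X$. This is impossible over an infinite field. $\square$

**Lemma 5.** *A family of uniserial $\Lambda$-modules with pairwise different sequences of composition factors has at most $\ell$ members.*

*Proof.* Let $U$ have the sequence $(S(0),\dots,S(l))$, read from the top. Choose primitive idempotents $e(i)$ with $e(i)S(i)\ne0$. Induction on $i$ shows that $e(i)J\cdots Je(1)Je(0)U$ generates $J^iU$. So the set
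$$P=e(l)J\cdots Je(1)Je(0)$$
does not annihilate $U$.

On the other hand, $P\subseteq J^l$ annihilates all shorter modules. It also annihilates every uniserial module $W$ of length $l+1$ with a different sequence. Indeed, in that case $e(i)J^iW\subseteq J^{i+1}W$ for some $i$.

List the members of the family by weakly increasing length as $W_1,W_2,\dots$. The annihilators of the modules $W_1\oplus\dots\oplus W_i$ then form a strictly descending chain of proper two-sided ideals. $\square$

*Proof of Theorem D.* The implication (1)$\Rightarrow$(4) follows from the two parts of Lemma 4, applied to $V=JU$. Lemma 4(a) and induction on the length give (4)$\Rightarrow$(3). Lemma 5 gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. $\square$

**Example 1.** Let $\Lambda=\left(\begin{smallmatrix}\mathbb R&\mathbb C\\0&\mathbb C\end{smallmatrix}\right)$. For the non-simple uniserial module we have $A=\mathbb R$, $D=\mathbb C$ and $\dim_{\mathbb R}X=2$. Condition (4) holds, although $X\ne A\eta$. So the second summand in (4), which is superfluous for split algebras, is needed in general.

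**Remarks.**

**1.** Theorem D yields a test which uses only linear algebra. Start with the list of simple modules. For each $V$ on the list and each simple $S$ with $X\ne X_0$, choose any $\eta\notin X_0$. If $X\ne A\eta+\eta D$, then $\Lambda$ has infinite uniserial type. Otherwise add $U_\eta$ to the list.

By Lemma 5 the list never has more than $\ell$ members. If no test fails, Lemma 4(a) shows that it contains all uniserial modules. Thus, for a split basic algebra over an infinite field, given by its multiplication table on a basis of paths, finite uniserial type is decided by a number of field operations polynomial in $\dim\Lambda$.

**2.** Let $\Lambda$ have finite uniserial type over an algebraically closed field, and let $U$ have the sequence $\mathbb S=(S(0),\dots,S(l))$. Call $a\in\{1,\dots,l\}$ a *period* of $\mathbb S$ if $S(s)\cong S(s+a)$ whenever $s+a\le l$. By condition (3), every period is a shift of $U$. Corollary C then gives
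$$\dim\operatorname{End}_\Lambda U=1+\#\{\text{periods of }\mathbb S\}.$$
So the dimensions of the affine spaces in [6, Corollary D(4)] depend only on $\mathbb S$.

### (II) Counting the uniserial representations of a quiver

Let $\Gamma$ be a finite quiver, and let $\Lambda$ be the path algebra $\mathbb F_q\Gamma$ modulo all paths of length greater than $L$, where $L\ge1$. Fix a sequence $\mathbb S=(i_0,\dots,i_l)$ of vertices with $l\le L$, identified with the corresponding simple modules.

Write $\gamma(s,t)$ for the number of arrows from $i_s$ to $i_t$. Put
$$g_s=\sum_{t\ge s+2}\gamma(s,t),\qquad m_s=\#\{t>s\mid i_t=i_s\},$$
and, for $0\le s<l$,
$$w_s=\frac{q^{\gamma(s,s+1)}-1}{q-1}\;q^{\,g_s-m_s}.$$

**Theorem E.** *The number of isomorphism classes of uniserial $\Lambda$-modules with sequence $\mathbb S$ is*
$$w_0\cdots w_{l-1}\ +\ (q-1)\sum_{a\text{ a period of }\mathbb S}w_0\cdots w_{a-1}.$$

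*Proof.* Take a vector space with basis $v_0,\dots,v_l$, where $v_s$ lies at the vertex $i_s$. Let $\mathcal X$ be the set of representations of $\Gamma$ on this space with the following two properties:

- every arrow maps each $v_s$ into the span of the $v_t$ with $t>s$;
- for each $s<l$, the vector $v_{s+1}$ occurs with nonzero coefficient in the image of $v_s$ under some arrow.

Let $G$ be the group of invertible triangular maps which respect the vertices. Its orbits on $\mathcal X$ correspond to the isomorphism classes in question, and
$$|\mathcal X|=\prod_{s<l}(q^{\gamma(s,s+1)}-1)q^{g_s},\qquad |G|=\prod_{s\le l}(q-1)q^{m_s}.\tag{7}$$
The stabilizer of $U\in\mathcal X$ is $\operatorname{Aut}U$, which has order $(q-1)\,|\operatorname{rad}\operatorname{End}U|$. So the number of orbits is
$$\frac{q-1}{|G|}\cdot\#\{(U,f)\mid U\in\mathcal X,\ f\in\operatorname{rad}\operatorname{End}U\}.$$
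By (7), the pairs with $f=0$ contribute $w_0\cdots w_{l-1}$.

Now consider the pairs with $fU=J^aU$, where $1\le a\le l$. Such pairs exist only if $a$ is a period. The vectors $f^rv_s$ with $s<a$ and $s+ra\le l$ form a basis adapted to the composition series and to the vertices. So $f$ is conjugate under $G$ to the map $f_a:v_s\mapsto v_{s+a}$, where $v_t=0$ for $t>l$.

These pairs therefore contribute $(q-1)|\mathcal X_a|/|G_a|$, where $\mathcal X_a$ and $G_a$ consist of the elements commuting with $f_a$. As in (6), a triangular map commuting with $f_a$ is freely determined by its first $a$ columns. Since $a$ is a period, the conditions defining $\mathcal X$ or $G$ hold for all columns once they hold for these. Thus $|\mathcal X_a|$ and $|G_a|$ are the products of the factors with $s<a$ in (7). Their quotient is $w_0\cdots w_{a-1}$. $\square$

**Example 2.** For one vertex with one loop, every $w_s$ equals $q^{-1}$, and the formula gives $1$.

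For two loops, $w_s=(q+1)q^{l-s-2}$. If $l\ge1$, the result has degree $\binom l2+1$ in $q$. This agrees with [6, Example 1], where the affine charts have dimension $\binom{l+1}2$ and the largest fibres have dimension $l-1$.

## 4. Modules with finitely many submodules and a second route to Arf rings

In this section $K$ is algebraically closed. We show that Arf rings with several branches have a representation-theoretic meaning as well.

For commutative rings $E\subseteq B$, put
$$E^*=\{b\in B\mid b\otimes1=1\otimes b\ \text{ in }B\otimes_EB\}.$$
One calls $E$ *strictly closed* in $B$ if $E^*=E$.

A one-dimensional noetherian semilocal Cohen–Macaulay ring is *Arf* if every integrally closed ideal $I$ containing a non-zerodivisor satisfies $I^2=yI$ for some $y\in I$; see [10, Theorem 2.2]. For the subrings of $K[[x]]$ considered in Section 1, this is the earlier notion. We use the following result [10, Proposition 4.5 and Theorem 4.6].

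**Theorem (Zariski, Lipman).** *A one-dimensional noetherian semilocal Cohen–Macaulay ring containing a field is Arf if and only if it is strictly closed in its integral closure in its total ring of fractions.*

Two observations connect this theorem with endomorphism rings.

**Lemma 6.** *Let $E$ be a subalgebra of $B=\prod_{i=1}^rK[x]/(x^{n_i})$. Then the centralizer of $\operatorname{End}_EB$ in $\operatorname{End}_KB$ is $E^*$.*

*Proof.* Since $\operatorname{End}_EB$ contains $B$, its centralizer lies in $B$. Now $B\cong\operatorname{Hom}_K(B,K)$ as a $B$-module. Hence there is an isomorphism of $B$-bimodules
$$\operatorname{End}_EB\cong\operatorname{Hom}_K(B\otimes_EB,K).$$
So $b$ centralizes $\operatorname{End}_EB$ if and only if $b\otimes1-1\otimes b$ annihilates the ring $B\otimes_EB$. This says that $b\in E^*$. $\square$

**Lemma 7.** *Let $R\subseteq T$ be commutative rings, and let $I\subseteq R$ be an ideal of $T$. Then $R$ is strictly closed in $T$ if and only if $R/I$ is strictly closed in $T/I$.*

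*Proof.* An element $b\in T$ lies in $R^*$ if and only if $\bar b\otimes1=0$ in $(T/R)\otimes_RT$. Indeed, this vanishing means that $b\otimes1=1\otimes b'$ for some $b'\in T$, and applying the multiplication map gives $b'=b$.

Since $I$ annihilates $T/R$, we have $(T/R)\otimes_RT\cong(T/R)\otimes_{R/I}(T/I)$. So the criterion is the same for the two pairs of rings. $\square$

**Theorem B′.** *For a nonzero finite dimensional $K$-algebra $E$, the following are equivalent.*

(1) *$E\cong\operatorname{End}_\Lambda M$, where $\Lambda$ is a finite dimensional $K$-algebra and $M$ is a module with only finitely many submodules.*

(2) *$E$ is isomorphic to a strictly closed subalgebra of some $\prod_{i=1}^rK[x]/(x^{n_i})$.*

(3) *$E\cong R/I$, where $I$ is an ideal of finite codimension in $K[[x]]^r$, and $R$ is a subalgebra of $K[[x]]^r$ which contains $I$ and is an Arf ring.*

*Proof.* (1)$\Rightarrow$(2). By Morita equivalence we may assume that $\Lambda$ is basic, with a complete set of orthogonal primitive idempotents $e_i$. Every $e_i\Lambda e_i$-submodule $X$ of $e_iM$ equals $e_i\Lambda X$, so there are only finitely many of them. Since $K$ is infinite and $e_i\Lambda e_i$ is local, each radical layer of $e_iM$ has dimension at most one.

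The elements of $e_iJe_i$ which induce zero between two given consecutive nonzero layers form a proper subspace. Choose $y_i\in e_iJe_i$ outside these finitely many subspaces. It acts on $e_iM$ as a single nilpotent Jordan block. This use of a general element follows [6, Section 4].

The $e_i$ and $y_i$ generate a subalgebra $B\cong\prod K[x]/(x^{n_i})$ of $\operatorname{End}_KM$, over which $M$ is free of rank one. Identify $M$ with $B$. Then $E\subseteq B$, and $\Lambda$ acts through $\operatorname{End}_EB$. By Lemma 6, every element of $E^*$ commutes with $\Lambda$. Hence $E^*=E$.

(2)$\Rightarrow$(1). Let $B$ be the given product, and take $M=B$ and $\Lambda=\operatorname{End}_EB$. The submodules of $M$ are among the finitely many ideals of $B$. By Lemma 6, $\operatorname{End}_\Lambda M=E^*=E$.

(2)$\Leftrightarrow$(3). Put $T=K[[x]]^r$. The products in (2) are the quotients $T/I$ by ideals of finite codimension. Any algebra $R$ between $I$ and $T$ is reduced, and is finite over the diagonally embedded ring $K[[x^m]]$ for large $m$. Hence it is noetherian, semilocal and Cohen–Macaulay of dimension one. Its integral closure is $T$. The equivalence now follows from Lemma 7 and the theorem of Zariski and Lipman. $\square$
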